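\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\Sing}{\mathrm{Sing}}
\numberwithin{equation}{section}

\begin{document}
\title{Face enumeration on rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E45, 13F55; Secondary 52B05, 57Q15}
\begin{abstract}
The characteristic $2$ proofs of the $g$-conjecture do not cover rational
homology spheres whose links have $2$-torsion. We prove two results which
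cover all rational homology spheres. First, the conjecture holds up to a
factor depending only on the dimension: the $h$-numbers of such a sphere are
within this factor of those of a simplicial polytope. The inequality behind
this holds for doubly Cohen-Macaulay complexes over every field. Second, the
$g$-vector differs from an $M$-vector by an error term controlled by the
mod $2$ singular locus. The error vanishes in several cases, for instance
when the singularities are isolated. The conjecture in full generality is not
settled here.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\renewcommand{\thethm}{\arabic{thm}}
This paper is about the following form of McMullen's conjecture, which is the
starting point of Fan's paper \cite{Fan20}. See \cite{Sw14} for its history.

\begin{conj}[$g$-conjecture]\label{conj:g}
If $\Delta$ is a rational homology sphere, then $g(\Delta)$ is an $M$-vector.
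\end{conj}

We first explain the terms. Let $\Delta$ be a simplicial complex of dimension
$d-1$ with $f_{i}$ faces of dimension $i$, where $f_{-1}=1$. Its $h$-numbers
are given by either of the equivalent formulas
\begin{equation}\label{eq:fh}
h_j=\sum_{i=0}^j(-1)^{j-i}\binom{d-i}{j-i}f_{i-1},\qquad
f_{j-1}=\sum_{i=0}^j\binom{d-i}{j-i}h_i .
\end{equation}
Put $g_0=1$, $g_j=h_j-h_{j-1}$ and
$g(\Delta)=(g_0,\dots,g_{\lfloor d/2\rfloor})$. An \emph{$M$-vector} is an
initial segment of the Hilbert function of a standard graded algebra.

Stanley \cite{S80} proved Conjecture \ref{conj:g} for boundaries of simplicial
polytopes, and Billera and Lee \cite{BL81} showed that each $M$-vector of the
right length comes from a polytope. Fan \cite{Fan20} proved the conjecture
for the complexes obtained from a rational homology sphere by stellar
subdivisions at suitable middle dimensional faces. Papadakis and Petrotou
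\cite{PP20} then proved it for all $\Ff_2$-homology spheres by an anisotropy
argument in characteristic $2$; see also \cite{APP21,KX23}. A rational
homology sphere need not be an $\Ff_2$-homology sphere, and its links may have
$2$-torsion, so that theorem does not apply to it. A Lefschetz theorem in
characteristic zero is announced in the preprint \cite{A18}. We have not
verified it and we do not use it.

There is a wider conjecture, in which the field is arbitrary.

\begin{conj}[Bj\"orner-Swartz, see \cite{Sw06,Nev08}]\label{conj:BS}
If $\Delta$ is doubly Cohen-Macaulay over some field, then $g(\Delta)$ is an
$M$-vector.
\end{conj}

Characteristic $2$ is treated in \cite{APP21}. Over an arbitrary field,
rigidity theory shows that $(g_0,g_1,g_2)$ is an $M$-vector \cite{Nev08}.

Both conjectures predict that $h_0\leqslant h_1\leqslant\dots\leqslant
h_{\lfloor d/2\rfloor}$. Neither duality nor the Cohen-Macaulay property
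implies even a weak form of this. Gorenstein algebras of socle degree $4$ can
have $h_2$ of order $h_1^{2/3}$ \cite{MNZ08}, and a simplicial poset which is
a sphere can have $h_j=0$ with $h_{j-1}$ arbitrarily large \cite{Mas05}. Our
first theorem excludes such behaviour for simplicial complexes, in every
degree and every characteristic.

\begin{thm}\label{thm:A}
Let $\Delta$ be a $(d-1)$-dimensional complex, $d\geqslant2$, which is doubly
Cohen-Macaulay over a field $\kk$; for example, a $\kk$-homology sphere. Then
for $1\leqslant j\leqslant\lceil d/2\rceil$,
\[
h_0+h_1+\dots+h_j\ \leqslant\ f_{j-1}\ \leqslant\ (5dj)^j\,h_j .
\]
\end{thm}

The point is that the factor does not depend on the number of vertices. As a
consequence, Conjecture \ref{conj:g} correctly predicts the possible orders of
magnitude of the $h$-numbers.

\begin{cor}\label{cor:A}
For every rational homology $(d-1)$-sphere $\Delta$, $d\geqslant 2$, there is
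a simplicial $d$-polytope $P$ such that
\[
h_j(\Delta)\leqslant h_j(P)\leqslant(5dj)^j\,h_j(\Delta)\qquad
\text{for }1\leqslant j\leqslant d/2 .
\]
\end{cor}

Our second theorem is an exact statement with an error term. The
\emph{singular locus} $\Sing\,\Delta$ of a rational homology sphere consists
of the empty face and all faces whose links are not $\Ff_2$-homology spheres.
It is a subcomplex of dimension at most $d-5$ when $d\geqslant4$. Call a face
$\tau\in\Delta$ \emph{$k$-critical} if $|\tau|=d-k+1$ and all subsets of
$\tau$ of cardinality $d-2k+2$ lie in $\Sing\,\Delta$.

\begin{thm}\label{thm:B}
Let $\Delta$ be a rational homology $(d-1)$-sphere and $e=\lceil d/2\rceil$.
There are integers $\delta_1,\dots,\delta_e\geqslant0$ with the following
properties.
\begin{enumerate}[(a)]
\item $(1,g_1+\delta_1,\dots,g_e+\delta_e)$ is an $M$-vector.
\item $\delta_k$ is at most the number of $k$-critical faces. In particular
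$\delta_k=0$ for $k\leqslant2$.
\item If $d\geqslant5$, then
\[
\binom{d-2}{2}\,\delta_3\ \leqslant\
6\sum_{\sigma\in\Delta,\ |\sigma|=d-4}\beta_1(\lk_\sigma\Delta;\Ff_2).
\]
\end{enumerate}
\end{thm}

A version of (c) for all $k$ is given in Proposition \ref{prop:sum}.

\begin{cor}\label{cor:B}
A rational homology $(d-1)$-sphere $\Delta$ satisfies Conjecture \ref{conj:g}
in each of the following cases.
\begin{enumerate}[(a)]
\item $\Sing\,\Delta$ contains no edge.
\item $\Sing\,\Delta$ has at most $d+1$ vertices.
\item $\Sing\,\Delta$ is a full subcomplex of dimension less than $d/2$.
\item $\Sing\,\Delta$ is a full subcomplex and $\dim\Delta\leqslant8$.
\end{enumerate}
\end{cor}

We fall short of Conjecture \ref{conj:g} itself, which we neither prove nor
disprove. The first case not covered is the inequality $h_3\geqslant h_2$ for
$5$-spheres with singular edges. There we obtain
$8h_3\geqslant3h_2+5h_1$ (Corollary \ref{cor:five}).

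Several ideas used below come from earlier work. Passing from links to the
whole complex goes back to Swartz \cite{Sw09}. Deducing Lefschetz properties
from anisotropy is the method of \cite{PP20,APP21}, and reduction of the
rational pairing modulo $2$ is used in \cite{KX23}. Theorem \ref{thm:B} and
case (a) of Corollary \ref{cor:B} are close to these results; what we add is
the localization at the critical faces and the bounds on $\delta_k$. Theorem
\ref{thm:A} uses no Lefschetz theorem. Its proof combines the degree formula
of Lee and Brion \cite{Lee96,Br97} with the random ordering argument of Caro
and Wei (see \cite{AS16}).

\S\ref{sec:prelim} collects the background. Theorem \ref{thm:A} is proved in
\S\ref{sec:A} and Theorem \ref{thm:B} in \S\ref{sec:B}. The degree formula is
checked in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}
\renewcommand{\thethm}{\thesection.\arabic{thm}}

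\subsection{Notations and conventions}
Complexes are finite, with vertex set $[m]$. The cardinality of a face
$\sigma$ is $|\sigma|$, and
$\lk_\sigma\Delta=\{\tau:\tau\cap\sigma=\varnothing,\ \tau\cup\sigma\in\Delta\}$.
A subcomplex is \emph{full} if it contains each face of $\Delta$ spanned by
its vertices. We write $\beta_i$ for reduced Betti numbers.

A $(d-1)$-dimensional complex is a \emph{$\kk$-homology sphere} if
$\lk_\sigma\Delta$ has the $\kk$-homology of $S^{d-1-|\sigma|}$ for each face
$\sigma$, including $\sigma=\varnothing$. For $\kk=\Qq$ we say \emph{rational
homology sphere}. Such a complex is an orientable pseudomanifold. In dimension
at most $2$ it is a genuine sphere, and in dimension $3$ it is a closed
orientable manifold. Links in an $\Ff_2$-homology sphere are again
$\Ff_2$-homology spheres. These remarks justify what was said about
$\Sing\,\Delta$ above.

A Cohen-Macaulay complex is \emph{doubly Cohen-Macaulay} if the deletion of
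any vertex is Cohen-Macaulay of the same dimension. For such a complex the map
$\widetilde H_{d-1}(|\Delta|;\kk)\to H_{d-1}(|\Delta|,|\Delta|-p;\kk)$ is onto
for each point $p$ (see \cite{AW12}). Taking $p$ inside a facet, we get:
\begin{equation}\label{eq:cycle}
\text{each facet lies in the support of a $(d-1)$-cycle over $\kk$.}
\end{equation}

\subsection{Face rings and l.s.o.p.}
Let $a_{iv}$ ($1\leqslant i\leqslant d$, $v\in[m]$) be indeterminates and
$K=\kk(a_{iv})$. The face ring $K[\Delta]$ is the quotient of
$K[x_1,\dots,x_m]$ by the monomials whose supports are not faces. It is graded
by $\deg x_v=1$. Put
\[
\theta_i=\sum_v a_{iv}x_v,\qquad
\Aa(\Delta)=K[\Delta]/(\theta_1,\dots,\theta_d),\qquad
\xx_\sigma=\prod_{v\in\sigma}x_v .
\]
We use the following standard facts \cite[Chapters II and III]{S96}. The
algebra $\Aa(\Delta)$ is spanned by the monomials $\xx_\sigma$,
$\sigma\in\Delta$. If $\Delta$ is Cohen-Macaulay over $\kk$, then
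$\dim_K\Aa(\Delta)_j=h_j$. If $\Delta$ is a $\kk$-homology sphere, then
$\Aa(\Delta)$ is a Poincar\'e duality algebra of socle degree $d$.

\subsection{The degree map}
Let $\mu=\sum\mu_FF$ be a $(d-1)$-cycle of $\Delta$ over $\kk$, where each
facet $F$ is given an ordering. Write $[F]$ for the determinant of the columns
of $(a_{iv})$ indexed by $F$. Let $t=(t_1,\dots,t_d)^T$ be a column of new
indeterminates, and let $[F;v]$ be the determinant obtained from $[F]$ by
replacing column $v$ with $t$. Define a point $p^F$ by $p^F_v=[F;v]/[F]$ for
$v\in F$ and $p^F_v=0$ otherwise. For $f\in K[\Delta]$ set
\begin{equation}\label{eq:deg}
\deg_\mu f=\sum_F\frac{\mu_F\,f(p^F)}{[F]\prod_{v\in F}p^F_v}.
\end{equation}

\begin{prop}[Lee \cite{Lee96}, Brion \cite{Br97}]\label{prop:deg}
Formula \eqref{eq:deg} defines a linear map $\deg_\mu:\Aa(\Delta)_d\to K$.
\end{prop}

Since we need this for arbitrary cycles and fields, a proof is included in
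Appendix \ref{app}. Note that $\deg_\mu\xx_F=\mu_F/[F]$.

\subsection{Anisotropy}
We quote two results. Both remain true after a purely transcendental extension
of the coefficient field, because an anisotropic quadratic form stays
anisotropic under such an extension.

\begin{thm}[\cite{APP21}, see also {\cite[\S4]{KX23}}]\label{thm:an2}
Let $L$ be a pseudomanifold of dimension $2c-1$, let $\kk=\Ff_2$, and let
$\mu$ be the sum of the facets of $L$. If $u\in\Aa(L)_c$ and
$\deg_\mu(u^2)=0$, then $\deg_\mu(uw)=0$ for all $w\in\Aa(L)_c$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{KX23}}]\label{thm:an0}
Let $L$ be an $\Ff_2$-homology $(n-1)$-sphere, let $\kk=\Qq$, and let
$\ell=\sum_vx_v$. If $i\leqslant n/2$ and $0\neq u\in\Aa(L)_i$, then
$\ell^{\,n-2i}u^2\neq0$.
\end{thm}

By rescaling the variables, $\ell$ may be replaced in Theorem \ref{thm:an0}
with a linear form whose coefficients are further indeterminates.

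\section{Orders of magnitude of $h$-numbers}\label{sec:A}
In this section $d\geqslant2$, and $\Delta$ is a $(d-1)$-dimensional complex
which is Cohen-Macaulay over $\kk$ and satisfies \eqref{eq:cycle}. Nothing
more will be used. We write $\Aa=\Aa(\Delta)$.

\subsection{Separated families of faces}
\begin{lem}\label{lem:square}
Let $\rho$ and $\alpha$ be disjoint sets with $\rho\cup\alpha\in\Delta$ and
$2|\rho|+|\alpha|\leqslant d$. Then $\xx_\rho^2\xx_\alpha\neq0$ in $\Aa$.
\end{lem}
\begin{proof}
Choose a facet $F_0\supset\rho\cup\alpha$ and a cycle $\mu$ with
$\mu_{F_0}\neq0$. After enlarging $\alpha$ inside $F_0\setminus\rho$ we may
assume that $2|\rho|+|\alpha|=d$. For each facet $F\supset\rho\cup\alpha$ the
set $F\setminus(\rho\cup\alpha)$ has exactly $|\rho|$ elements. So
\eqref{eq:deg} gives
\[
\deg_\mu(\xx_\rho^2\xx_\alpha)=\sum_{F\supset\rho\cup\alpha}
\frac{\mu_F}{[F]}\cdot
\frac{\prod_{v\in\rho}[F;v]}{\prod_{v\in F\setminus(\rho\cup\alpha)}[F;v]}.
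\]
All determinants here are irreducible polynomials in $\kk[a,t]$. Apart from
$[F_0]$ itself, none of them is a scalar multiple of $[F_0]$. Hence exactly
one summand has a pole along $[F_0]=0$, and the sum is not zero.
\end{proof}

Call a family of faces \emph{separated} if no two of its members lie in a
common face.

\begin{lem}\label{lem:sep}
Let $\mathscr S$ be a separated family of faces of cardinality $l$. If
$l\leqslant j\leqslant d-l$, then $|\mathscr S|\leqslant h_j$.
\end{lem}
\begin{proof}
For each $\rho\in\mathscr S$ choose $\alpha_\rho\in\lk_\rho\Delta$ with
$|\alpha_\rho|=j-l$; this is possible because $\Delta$ is pure. Suppose that
$\sum_\rho c_\rho\xx_\rho\xx_{\alpha_\rho}=0$ in $\Aa_j$. We have
$\xx_\rho\xx_{\rho'}=0$ for distinct $\rho,\rho'\in\mathscr S$. So
multiplication by $\xx_\rho$ leaves $c_\rho\xx_\rho^2\xx_{\alpha_\rho}=0$.
Since $2l+(j-l)\leqslant d$, Lemma \ref{lem:square} gives $c_\rho=0$. Thus
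$\Aa_j$ contains $|\mathscr S|$ linearly independent elements.
\end{proof}

\begin{lem}\label{lem:random}
For $0\leqslant l<d$ there is a separated family of faces of cardinality $l$
with at least
\[
f_{l-1}\Big(1+\frac{(l+1)f_l}{f_{l-1}}\Big)^{-l}
\]
members.
\end{lem}
\begin{proof}
Order the vertices uniformly at random. Select a face $\rho$ of cardinality
$l$ if each of its vertices precedes each vertex of $\lk_\rho\Delta$.

The selected faces are separated. Indeed, suppose that $\rho\neq\rho'$ are
selected and $\rho\cup\rho'\in\Delta$. Take $v\in\rho\setminus\rho'$ and
$v'\in\rho'\setminus\rho$. Then $v'$ is a vertex of $\lk_\rho\Delta$ and $v$
is a vertex of $\lk_{\rho'}\Delta$, so each of $v,v'$ precedes the other,
which is absurd.

Let $\nu(\rho)$ be the number of vertices of $\lk_\rho\Delta$. The face $\rho$
is selected with probability
\[
\binom{\nu(\rho)+l}{l}^{-1}\geqslant(1+\nu(\rho))^{-l}.
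\]
The average of $\nu(\rho)$ over all $\rho$ is $(l+1)f_l/f_{l-1}$, and the
function $x\mapsto(1+x)^{-l}$ is convex. Hence the expected number of selected
faces is at least the stated bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
The $h$-numbers are nonnegative, so the first inequality follows from the
second formula in \eqref{eq:fh}.

For the other inequality, choose $l\in\{0,\dots,j\}$ for which
$f_{l-1}(4d)^{-l}$ is largest. There are two cases.

Suppose $l=j$. Then $f_{j-r-1}\leqslant(4d)^{-r}f_{j-1}$ for
$0\leqslant r\leqslant j$. Since $\binom{d-j+r}{r}\leqslant d^r$, the first
formula in \eqref{eq:fh} gives
\[
h_j\geqslant f_{j-1}\Big(1-\sum_{r\geqslant1}4^{-r}\Big)=\tfrac23f_{j-1},
\]
which is more than we need.

Suppose $l<j$. Then $f_l\leqslant4d\,f_{l-1}$ and
$f_{j-1}\leqslant(4d)^{j-l}f_{l-1}$. By the first of these inequalities and
Lemma \ref{lem:random}, there is a separated family of faces of cardinality
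$l$ with at least $f_{l-1}(1+4dj)^{-l}$ members. As
$j+l\leqslant2j-1\leqslant d$, Lemma \ref{lem:sep} applies, and
\[
h_j\geqslant\frac{f_{l-1}}{(1+4dj)^l}
\geqslant\frac{f_{j-1}}{(4d)^{j-l}(5dj)^l}
\geqslant\frac{f_{j-1}}{(5dj)^j}.\eqno\qed
\]

\begin{proof}[Proof of Corollary \ref{cor:A}]
The vector $(h_0(\Delta),\dots,h_{\lfloor d/2\rfloor}(\Delta))$ is an
$M$-vector, being part of the Hilbert function of $\Aa(\Delta)$. By
\cite{BL81} it is the $g$-vector of a simplicial $d$-polytope $P$. Then
$h_j(P)=h_0(\Delta)+\dots+h_j(\Delta)$ for $j\leqslant d/2$, and Theorem
\ref{thm:A} applies.
\end{proof}

\begin{rem}
The boundary of a $d$-simplex has $f_{j-1}=\binom{d+1}{j}h_j$, so the
inequality $f_{j-1}\leqslant Ch_j$ needs a factor $C$ at least this large.
Conjecture \ref{conj:BS} would imply that $C=\binom{d+1}{j}$ suffices for
$j\leqslant d/2$.
\end{rem}

\section{The kernel of the Lefschetz map}\label{sec:B}
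In this section $\Delta$ is a rational homology $(d-1)$-sphere and $\kk=\Qq$.
We adjoin further indeterminates $b_1,\dots,b_m$ and put
\[
K'=K(b_1,\dots,b_m),\qquad \Aa=\Aa(\Delta)\otimes_KK',\qquad
\omega=\sum_vb_vx_v .
\]
We write $\deg$ for the degree map of the fundamental cycle. For
$1\leqslant k\leqslant\lceil d/2\rceil$ define
\[
N_k=\mathrm{Ker}\,(\cdot\omega:\Aa_{k-1}\to\Aa_k),\qquad
\delta_k=\dim_{K'}N_k .
\]
Then $\dim(\Aa/\omega\Aa)_k=h_k-h_{k-1}+\delta_k$, which proves Theorem
\ref{thm:B}(a). Clearly $\delta_1=0$. It remains to bound the other
$\delta_k$.

\subsection{Restriction to links}
\begin{lem}\label{lem:link}
For each face $\sigma$ there is a surjective map of graded algebras
$r_\sigma:\Aa\to\Aa(\lk_\sigma\Delta)\otimes K'$ whose kernel is the
annihilator of $\xx_\sigma$. The coefficients of the parameters defining
$\Aa(\lk_\sigma\Delta)$, together with the coefficients of $r_\sigma(\omega)$,
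form part of a set of independent generators of the field $K'$ over $\Qq$.
\end{lem}
\begin{proof}
Set $x_v=0$ whenever $\sigma\cup\{v\}\notin\Delta$, and use
$\theta_1,\dots,\theta_{|\sigma|}$ to eliminate the variables $x_v$,
$v\in\sigma$. The remaining $\theta_i$ and $\omega$ become linear forms on
$\lk_\sigma\Delta$. Passing to the quotient of $K'[\lk_\sigma\Delta]$ by these
$\theta_i$ defines $r_\sigma$. Each new coefficient is the old one plus a
rational function of entries in the first $|\sigma|$ rows or in the columns
indexed by $\sigma$. This is a triangular change of generators of $K'$, so the
last assertion holds.

Multiplication by $\xx_\sigma$ factors through $r_\sigma$. The induced map
$\Aa(\lk_\sigma\Delta)\otimes K'\to\Aa$ is a map of modules. It sends a facet
monomial, which spans the socle of the source, to a facet monomial of
$\Delta$, which is nonzero. Hence it is injective.
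\end{proof}

\subsection{The kernel is isotropic}
The derivation $\partial_v=\partial/\partial b_v$ acts on
$\Aa=\Aa(\Delta)\otimes_KK'$ through the second factor, and
$\partial_v\omega=x_v$.

\begin{lem}\label{lem:isotropic}
If $u,u'\in N_k$, then $uu'=0$.
\end{lem}
\begin{proof}
Differentiating $\omega u=0$ gives $x_vu=-\omega\,\partial_vu$. Therefore
$x_vuu'=-(\omega u')\,\partial_vu=0$ for each $v$, so $uu'$ lies in the socle
of $\Aa$. Its degree is $2k-2<d$, so it vanishes.
\end{proof}

Let $L$ be a rational homology $(2c-1)$-sphere with $c\geqslant1$. Let $b(L)$
be the rank of the pairing $(u,w)\mapsto\deg_\mu(uw)$ on $\Aa(L)_c$, formed
over $\kk=\Ff_2$ with $\mu$ the sum of the facets. Put
\[
\varepsilon(L)=h_c(L)-b(L).
\]
If $L$ is an $\Ff_2$-homology sphere, then $\varepsilon(L)=0$ by Poincar\'e
duality.

If $c=2$, then $L$ is a connected closed manifold. Over $\Ff_2$, Schenzel's
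formula gives $\dim\Aa(L)_2=h_2(L)$. By the theorem of Novik and Swartz
\cite{NS09b}, the radical of the pairing is the degree $2$ part of the socle,
of dimension $\binom42\beta_1(L;\Ff_2)$. Thus
\begin{equation}\label{eq:three}
\varepsilon(L)=6\,\beta_1(L;\Ff_2)\qquad\text{when }\dim L=3 .
\end{equation}

\begin{lem}\label{lem:local}
If $k\geqslant2$ and $\sigma$ is a face of cardinality $d-2k+2$, then
$\dim\xx_\sigma N_k\leqslant\varepsilon(\lk_\sigma\Delta)$. In particular,
$\xx_\sigma N_k=0$ unless $\sigma\in\Sing\,\Delta$.
\end{lem}
\begin{proof}
Put $L=\lk_\sigma\Delta$ and $c=k-1$, so that $\dim L=2c-1$. By Lemmas
\ref{lem:link} and \ref{lem:isotropic}, $\xx_\sigma N_k$ is isomorphic to the
subspace $E=r_\sigma(N_k)$ of $\Aa(L)_c\otimes K'$, and each element of $E$
has square zero.

Let $y$ be a set of independent generators of $K'$ as in Lemma \ref{lem:link},
and let $\OO=\Zz[y]_{(2)}$. This is a discrete valuation ring with fraction
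field $K'$ and residue field $\Ff_2(y)$. Let
$\Lambda\subset\Aa(L)_c\otimes K'$ be the $\OO$-span of the monomials of
degree $c$. It is free of rank $h_c(L)$.

The fundamental cycle of $L$ has coefficients $\pm1$, and the determinants in
\eqref{eq:deg} are nonzero modulo $2$. So the pairing on $\Lambda$ takes
values in $\OO$, and on monomials it reduces modulo $2$ to the pairing which
defines $b(L)$. Hence the radical of $\Lambda/2\Lambda$ has dimension
$h_c(L)-b(L)=\varepsilon(L)$.

The submodule $E\cap\Lambda$ is a direct summand of $\Lambda$. So its image in
$\Lambda/2\Lambda$ has dimension $\dim E$. Each vector of the image pairs to
zero with itself, and therefore lies in the radical by Theorem \ref{thm:an2}.
Thus $\dim E\leqslant\varepsilon(L)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $k\geqslant2$. For $u\in N_k$ and a face $\tau$ of cardinality $d-k+1$,
put $u_\tau=\deg(u\,\xx_\tau)$. The monomials $\xx_\tau$ span $\Aa_{d-k+1}$,
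so by Poincar\'e duality $u$ is determined by the coordinates $u_\tau$.

If $\tau$ is not $k$-critical, then it contains a face
$\sigma\notin\Sing\,\Delta$ of cardinality $d-2k+2$, and $u_\tau=0$ by Lemma
\ref{lem:local}. So $\delta_k$ is at most the number of $k$-critical faces.
There are no $2$-critical faces, since links of dimension $1$ are circles.
This proves (b).

Part (c) is the case $k=3$ of the following proposition, combined with
\eqref{eq:three}.

\begin{prop}\label{prop:sum}
For $2\leqslant k\leqslant\lceil d/2\rceil$,
\[
\binom{d-k+1}{k-1}\delta_k\leqslant
\sum_{\sigma\in\Delta,\ |\sigma|=d-2k+2}\varepsilon(\lk_\sigma\Delta).
\]
\end{prop}
\begin{proof}
Fix a total order on the faces of cardinality $d-k+1$. Choose a basis
$u^1,\dots,u^{\delta_k}$ of $N_k$ in echelon form with respect to the
coordinates $u_\tau$. Let $\tau_i$ be the first face with
$u^i_{\tau_i}\neq0$; the faces $\tau_i$ are distinct.

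Let $|\sigma|=d-2k+2$. The coordinates $u_\tau$ with $\tau\supset\sigma$ are
linear functions of $\xx_\sigma u$. Hence the elements $\xx_\sigma u^i$ with
$\sigma\subset\tau_i$ are linearly independent, and Lemma \ref{lem:local}
gives
\[
\#\{i:\sigma\subset\tau_i\}\leqslant\varepsilon(\lk_\sigma\Delta).
\]
Now sum over $\sigma$. Each $\tau_i$ is counted $\binom{d-k+1}{k-1}$ times.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary \ref{cor:B}]
It is enough to show that $\delta_k=0$ for $2\leqslant k\leqslant d/2$. In this
range $d-2k+2\geqslant2$. So all vertices and edges of a $k$-critical face
belong to $\Sing\,\Delta$, and (a) follows from Theorem \ref{thm:B}(b).

If $\Sing\,\Delta$ is full, then a $k$-critical face belongs to
$\Sing\,\Delta$. Its dimension is $d-k\geqslant d/2$, and (c) follows. Case (d)
is contained in (c), because $d-5<d/2$ for $d\leqslant9$.

For (b), let $u\in N_k$ and let $v$ be a vertex outside $\Sing\,\Delta$. Then
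$r_v(u)^2=0$ by Lemma \ref{lem:isotropic}. So $r_v(u)=0$ by Theorem
\ref{thm:an0}, that is, $x_vu=0$. The equations $\theta_iu=0$ and $\omega u=0$
now form a system of $d+1$ linear relations among the elements $x_vu$, where
$v$ runs over the vertices of $\Sing\,\Delta$. The coefficients are
independent indeterminates, and there are at most $d+1$ unknowns. Hence all
the $x_vu$ vanish, and $u=0$.
\end{proof}

\begin{rem}
Stellar subdivision at a face outside $\Sing\,\Delta$ does not change the
singular locus. By subdividing those missing faces of $\Sing\,\Delta$ which
are faces of $\Delta$, we make $\Sing\,\Delta$ full. So in dimension at most
$8$ the conjecture holds after these subdivisions alone. This should be
compared with \cite{Fan20}, where a family of middle dimensional faces giving
a basis of a whole graded piece of $\Aa(\Delta)$ is subdivided.
\end{rem}

\begin{cor}\label{cor:five}
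Let $\Delta$ be a rational homology $5$-sphere. It satisfies Conjecture
\ref{conj:g} if the graph $\Sing\,\Delta$ contains no complete graph on four
vertices. In all cases,
\[
g_3\geqslant-\sum_{\sigma\in\Delta,\ |\sigma|=2}\beta_1(\lk_\sigma\Delta;\Ff_2)
\qquad\text{and}\qquad 8h_3\geqslant3h_2+5h_1 .
\]
\end{cor}
\begin{proof}
Here $d=6$, and a $3$-critical face is a tetrahedron whose six edges are
singular. This gives the first statement. Let $T$ denote the sum of Betti
numbers above. Theorem \ref{thm:B} gives $g_3\geqslant-\delta_3\geqslant-T$.

For a pure $(d-1)$-dimensional complex, \eqref{eq:fh} implies
\[
\sum_vg_2(\lk_v\Delta)=3g_3+(d-1)g_2 .
\]
Apply this to $\Delta$ and to its vertex links, which have $g_3=0$ by the
Dehn-Sommerville relations. The result is
\[
\sum_{|\sigma|=2}g_2(\lk_\sigma\Delta)=6g_3+10g_2 .
\]
Each edge link $L$ is a connected closed $3$-manifold, so
$g_2(L)\geqslant10\,\beta_1(L;\Ff_2)$ by \cite[Theorem 5.2]{NS09a}. Therefore
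$6g_3+10g_2\geqslant10T\geqslant-10g_3$. This says $8g_3+5g_2\geqslant0$,
which is the last inequality.
\end{proof}

When there are no singular faces at all, the same differentiation gives the
strong Lefschetz property. The following proposition covers, for example, all
triangulations of odd dimensional real projective spaces and of lens spaces.

\begin{prop}
If $\Sing\,\Delta=\{\varnothing\}$, then
$\cdot\omega^{d-2i}:\Aa_i\to\Aa_{d-i}$ is an isomorphism for each
$i\leqslant d/2$.
\end{prop}
\begin{proof}
We may assume that $s=d-2i\geqslant1$. Let $u\in\Aa_i$ satisfy
$\omega^su=0$. Apply $\partial_v$ and then multiply by $u$. This gives
$s\,x_v\omega^{s-1}u^2=0$, so $r_v(\omega)^{s-1}r_v(u)^2=0$ by Lemma
\ref{lem:link}. Theorem \ref{thm:an0}, applied to $\lk_v\Delta$, shows that
$r_v(u)=0$. Thus $x_vu=0$ for each $v$, and so $u=0$. The map is therefore
injective, and its source and target have the same dimension.
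\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:deg}}\label{app}
The case $d=1$ is immediate, so let $d\geqslant2$. By Cramer's rule,
$\theta_i(p^F)=t_i$ for each facet $F$. Hence \eqref{eq:deg} defines a map
$K[\Delta]\to K(t)$ with $\deg_\mu(\theta_if)=t_i\deg_\mu f$. It sends an
element of degree $j$ to a rational function which is homogeneous of degree
$j-d$ in $t$.

We claim that $\deg_\mu f$ is a polynomial in $t$. For an ordered face $G$ of
cardinality $d-1$, let $\lambda_G$ be the determinant with columns $t$ and the
columns indexed by $G$. These linear forms in $t$ are pairwise
nonproportional, and $\deg_\mu f$ has at worst simple poles along them.

Fix $G$, and order each facet $F=G\cup\{v\}$ with $v$ first, changing the sign
of $\mu_F$ when necessary. Then $[F]\,p^F_v=\lambda_G$. On the hyperplane
$\lambda_G=0$ the point $p^F$ is the unique solution of $\theta_i=t_i$
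($1\leqslant i\leqslant d$) supported on $G$. Call it $p^G$; it does not
depend on $F$. So the restriction of $\lambda_G\deg_\mu f$ to this hyperplane
is
\[
\Big(\sum_{F\supset G}\mu_F\Big)\frac{f(p^G)}{\prod_{w\in G}p^G_w},
\]
and this vanishes because $\mu$ is a cycle. The claim follows.

Consequently $\deg_\mu$ vanishes in degree $d-1$ and takes values in $K$ in
degree $d$. It then vanishes on $\theta_iK[\Delta]_{d-1}$ for each $i$, and so
descends to $\Aa(\Delta)_d$.\qed

\end{document}
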